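# Sign-consistent refitting of the Lasso: exact worst-case risk and the price of dropping the signs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chzhen, Hebiri and Salmon proved that every sign-consistent refit of the Lasso has prediction error $O(\sigma^2s\log p)$ under a restricted eigenvalue condition. We replace their theorem by an inequality with optimal constants, valid for every design, seminorm penalty and centred noise with finite variance. For the Lasso it gives the minimax rate $\sigma^2s\log(ep/s)$ under compatibility alone. Matching lower bounds determine the exact asymptotic worst-case risk and the optimal tuning. We also show that the sign constraint cannot be dropped: least squares on the Lasso support has worst-case risk of order $\sigma^2s\log^2(ep/s)$. Randomising the tuning parameter removes the extra logarithm.

## 1. Setting and previous results

We observe $y=X\beta^*+\varepsilon\in\mathbb R^n$, with $X\in\mathbb R^{n\times p}$ deterministic. For a seminorm $h$, let
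$$\hat\beta\in\arg\min_\beta\ \tfrac12\|y-X\beta\|^2+h(\beta),\qquad r=y-X\hat\beta,\qquad K=\{\beta:X^\top r\in\partial h(\beta)\}.$$
The set $K$ is convex and contains $\hat\beta$. The Lasso is the case $h=\lambda\|\cdot\|_1$. There $K$ consists of the vectors supported in $\mathcal E=\{j:|X_j^\top r|=\lambda\}$ with $\beta_jX_j^\top r\ge0$ for all $j$. Following [CHS, BBRS], we consider three kinds of refit.

* The **sign-consistent refits** form the set $\mathcal R=\{\beta\in K:\|y-X\beta\|\le\|r\|\}$.
* **Sign-least-squares (SLS)** minimises $\|y-X\beta\|$ over $K$.
* The **Bregman refit** with ratio $\varrho>0$ minimises $\frac12\|y-X\beta\|^2+\varrho\,(h(\beta)-\langle r,X\beta\rangle)$.

The last two exist for the Lasso. For other $h$, statements about them assume existence. Expectations of suprema may be read as outer expectations.

When columns are normalised, we use unit norm. Thus our $(X,\beta,\lambda)$ is $(X/\sqrt n,\sqrt n\beta,\sqrt n\lambda)$ in [CHS]. The restricted eigenvalue (RE) constant $\kappa(c_0,s)$ of [BRT] is the largest $\kappa$ such that $\|X\Delta\|\ge\kappa\|\Delta_J\|$ whenever $|J|\le s$ and $\|\Delta_{J^c}\|_1\le c_0\|\Delta_J\|_1$. For $c_0=\infty$ the last restriction is dropped.

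**The theorem to be improved.** Take unit columns, an $s$-sparse $\beta^*$, noise $N(0,\sigma^2I)$ and $\lambda=6\sigma\sqrt{2\log(p/\delta)}$. The main theorem of [CHS] shows that, on the high-probability event $\|X^\top\varepsilon\|_\infty\le\lambda/6$, every $\bar\beta\in\mathcal R$ satisfies
$$\|X(\bar\beta-\beta^*)\|^2+\|X(\hat\beta-\beta^*)\|^2\le\lambda^2s\Big(\frac9{\kappa^2(3,s)}+\frac{16}{\kappa^2(1,s)}\Big).\tag{1}$$
For SLS and Bregman refits, [CHS] replaces $(9,16)$ by $(9/4,1)$, and the factor $6$ in $\lambda$ by $5$ and $4+2/\varrho$ respectively. Estimation bounds are left open there. To my knowledge these remain the best results for these refits.

**Related work.**

* For the Lasso itself, the rate $\sigma^2s\log(ep/s)$ is proved in [BLT] and its sharp constant in [B]. Sharp oracle inequalities under compatibility appear in [DHL].
* Least squares on the Lasso support ("post-Lasso") attains the Lasso rate if upper sparse eigenvalues are also bounded [BC]. Its pitfalls are studied in [Le].
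* Under RE alone, the Lasso selects $O(s\log(ep/s))$ variables in expectation [BZ].
* Liu [L1, L2] bounds the gain of ridge-type corrections in terms of the selected Gram matrix and localisation probabilities. Those results do not cover the class $\mathcal R$.

## 2. New results

For $T>1$ put $\theta=1/(T-1)$ and
$$\Psi(T)=\begin{cases}4\theta^2,&T\le1+\sqrt2,\\ (1-\theta^2)^{-1},&T\ge1+\sqrt2,\end{cases}\qquad\quad\psi(T)=\max(1,\theta^2).$$
Define
$$F_\beta=\{u\in\mathbb R^n:X^\top u\in\partial h(\beta)\},\qquad \mathcal D_\beta(T)=\mathbb E\,\mathrm{dist}^2(T\varepsilon,F_\beta),$$
with $\mathcal D_\beta=\infty$ if $F_\beta$ is empty. We omit the subscript when $\beta=\beta^*$.

If $F\neq\emptyset$, then $\mathcal D(T)$ is exactly the worst risk of the *first-stage* estimator over the signals $m\beta^*$, $m>0$, under noise $T\varepsilon$ (Remark 6). For denoising, this interpretation is due to Oymak and Hassibi [OH]. The first theorem therefore transfers any amplitude-free risk bound from an estimator to all its sign-consistent refits.

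**Theorem 1 (transfer principle).** Let $X$ and the seminorm $h$ be arbitrary. Suppose $\mathbb E\varepsilon=0$ and $\mathbb E\|\varepsilon\|^2<\infty$, and let $T>1$.

**(a)** $\displaystyle \mathbb E\sup_{\bar\beta\in\mathcal R}\|X(\bar\beta-\beta^*)\|^2\le\Psi(T)\,\mathcal D(T)$.

**(b)** SLS, and the Bregman refit with $\varrho\ge\theta$, satisfy $\mathbb E\|X(\bar\beta-\beta^*)\|^2\le\psi(T)\,\mathcal D(T)$.

**(c)** If $y=\mu+\varepsilon$ with $\mu$ arbitrary and $T>2$, then SLS satisfies
$$\mathbb E\|X\bar\beta-\mu\|^2\le\inf_\beta\Big\{\|X\beta-\mu\|^2+\frac{\mathcal D_\beta(T)}{1-\theta^2}\Big\}.$$

For every $T>1$, the constants $\Psi(T)$ and $\psi(T)$ are best possible.

Theorems 2 and 3 concern the Lasso with $\varepsilon\sim N(0,\sigma^2I)$ and $\|X_j\|\le1$. Let $S=\operatorname{supp}\beta^*$ have at most $s$ elements, where $1\le s\le p$, and put
$$L=\log(ep/s),\qquad\tau=\sigma\sqrt{2L}.$$
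We use the compatibility condition in the form of [DHL]:
$$\|\Delta_S\|_1-\|\Delta_{S^c}\|_1/c_0\le\sqrt s\,\|X\Delta\|/\phi\quad\text{for all }\Delta.\tag{2}$$
It involves only the true support, and it follows from RE with $\phi=\kappa(c_0,s)$.

**Theorem 2 (minimax rates).** In (a) and (b), assume (2) with $c_0\in(1,\infty]$ and $\phi>0$, and assume $T:=(1-1/c_0)\lambda/\tau>1$.

**(a)** We have
$$\mathbb E\sup_{\bar\beta\in\mathcal R}\|X(\bar\beta-\beta^*)\|^2\le\Psi(T)\,\lambda^2s\Big(\frac1\phi+\frac1{\sqrt L}\Big)^2.$$

**(b)** For $x>0$ let $M=\sqrt s/\phi+(\sqrt s+2\sqrt x)/\sqrt L$. With probability at least $1-2e^{-x}$, every $\bar\beta\in\mathcal R$ satisfies
$$\|X(\bar\beta-\beta^*)\|^2\le\Psi(T)\lambda^2M^2,\qquad\|\bar\beta-\beta^*\|_1\le C\lambda M^2.$$
If $\phi=\kappa(c_0,s)$, then also $\|\bar\beta-\beta^*\|\le C\lambda M^2/(\phi\sqrt s)$. Here $C$ depends only on $T$ and $c_0$.

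For the refits of Theorem 1(b), the prediction bounds in (a) and (b) hold with $\psi$ in place of $\Psi$.

**(c)** Under the hypotheses of (1), and on the same event, (1) holds with $(3,16/7)$ in place of $(9,16)$.

**Theorem 3 (exact worst-case risk).** Fix $A>0$ and $\kappa\in(0,1)$. Let $s\to\infty$, $p/s\to\infty$, $\lambda/\tau\to A$ and $c_0\to\infty$ (or $c_0=\infty$). Put $R^2=\lambda^2s/\kappa^2$. Below, $\sup_{X,\beta^*}$ ranges over all $n$, all designs with unit columns and $\kappa(c_0,s)\ge\kappa$, and all $s$-sparse $\beta^*$.

**(a)** If $A>1$, then
$$\frac1{R^2}\sup_{X,\beta^*}\mathbb E\sup_{\bar\beta\in\mathcal R}\|X(\bar\beta-\beta^*)\|^2\to\Psi(A),\qquad
\frac1{R^2}\sup_{X,\beta^*}\mathbb E\|X(\bar\beta^{\rm SLS}-\beta^*)\|^2\to\psi(A).$$
If $A\le1$, both ratios tend to infinity.

**(b)** If $A>1$, least squares on the Lasso support satisfies
$$\sup_{X,\beta^*}\mathbb E\|X(\bar\beta^{\rm LS}-\beta^*)\|^2\asymp\sigma^2s\log^2(ep/s),$$
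with constants depending only on $A$ and $\kappa$.

The lower bounds also hold in probability, on designs with $n=p+1$ and $X^\top X\succeq\kappa^2I$.

By (a), the optimal tuning for SLS is $\lambda\sim2\tau$, twice the Lasso's critical level. Its worst-case risk is then $(8+o(1))\sigma^2sL/\kappa^2$. For the whole class $\mathcal R$ the optimum is $\lambda\sim\frac{3+\sqrt5}2\tau$.

Part (b), with $p=s^2$ for example, shows that (1) fails for any constants if sign consistency is weakened to support inclusion. The upper bound in (b) is essentially a consequence of [BZ] and [BC]. The new part is the lower bound.

**Theorem 4 (no signs, random tuning).** Take $h=\lambda\|\cdot\|_1$ in the setting of Theorem 1. Draw $\Lambda$ uniformly from $[\lambda,2\lambda]$, independently of $y$, and run the Lasso at level $\Lambda$. Let $\mathcal R'$ be the set of vectors supported in its equicorrelation set $\mathcal E_\Lambda$ whose residual norm is at most that of this Lasso. Then
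$$\mathbb E\sup_{\bar\beta\in\mathcal R'}\|X(\bar\beta-\beta^*)\|^2\le\big(2+2\sqrt{8+\theta}\big)^2\,\mathcal D(T).$$

Together with (9) below, this gives post-Lasso with random tuning the rate $\sigma^2s\log(ep/s)$ without any upper sparse eigenvalue condition.

**Scope.** Tuning at the level $\tau$ uses $s$, although Theorem 2 covers all larger $\lambda$. I do not claim exact constants for a fixed finite $c_0$, or under the additional restriction $n\ll p$.

## 3. Proof of Theorem 1

We repeatedly use monotonicity of the subdifferential:
$$\langle u-u',X(\beta-\beta')\rangle\ge0\quad\text{if }u\in F_\beta,\ u'\in F_{\beta'}.$$
Assume $F\ne\emptyset$. Write
$$W=X(\hat\beta-\beta^*),\quad V=X(\bar\beta-\beta^*),\quad w=\|W\|,\quad v=\|V\|,\quad\omega=\langle\varepsilon,W\rangle,$$
and let $D_0=\mathrm{dist}(0,F)$.

Since $r=\varepsilon-W$, monotonicity gives $w^2\le\langle\varepsilon-u,W\rangle$ for all $u\in F$. Hence
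$$w\le\mathrm{dist}(\varepsilon,F),\qquad-\omega\le D_0w-w^2.\tag{3}$$
Let $W^\circ$ be the value of $W$ when $\varepsilon=0$. It is deterministic, and $\|W^\circ\|\le D_0$. Monotonicity between the noisy and noiseless solutions gives $\|W-W^\circ\|^2\le\langle\varepsilon,W-W^\circ\rangle$. Thus $\omega$ is integrable and
$$\omega\ge\langle\varepsilon,W^\circ\rangle,\qquad\mathbb E\omega\ge0.\tag{4}$$

Now let $u$ be the point of $F$ nearest to $T\varepsilon$, and put
$$G=T\varepsilon-u-W,\qquad g=\|G\|,\qquad D=\|G+W\|=\mathrm{dist}(T\varepsilon,F).$$
Then $r-u=G-\varepsilon/\theta$. Because $r\in F_\beta$ for every $\beta\in K$, monotonicity controls the noise on the whole random set $K$ by a single vector:
$$\langle\varepsilon,X(\beta-\beta^*)\rangle\le\theta\,\langle G,X(\beta-\beta^*)\rangle\qquad(\beta\in K).\tag{5}$$
Taking $\beta=\hat\beta$ gives
$$\langle G,W\rangle\ge\omega/\theta,\qquad g^2+w^2\le H:=D^2-2\omega/\theta.\tag{6}$$

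**Lemma 5.** For every $\varepsilon$, each $\bar\beta\in\mathcal R$ satisfies $v^2\le\Psi(T)(D^2-2c\omega)$. Here $c\in[0,T]$ depends only on $T$, and $c=T$ if $\theta^2\le1/2$. The refits of Theorem 1(b) satisfy $v^2\le\psi(T)H$.

*Proof.* The inequality $\|\varepsilon-V\|\le\|\varepsilon-W\|$ and (5) give
$$v^2\le w^2+2\theta gv-2\omega.$$
If $\theta^2\le1/2$, use $2\theta gv\le g^2+\theta^2v^2$ to get
$$(1-\theta^2)v^2\le H-2\omega=D^2-2T\omega.$$
If $\theta^2>1/2$, use $2\theta gv\le2\theta^2g^2+v^2/2$ to get
$$v^2\le2w^2+4\theta^2g^2-4\omega\le4\theta^2H-4\omega.$$
This is the claim with $c=1/\theta+1/(2\theta^2)\le T$.

For the second statement, we first show that some $q\in[0,1]$ satisfies
$$v^2\le\langle\theta G+qW,V\rangle-q\omega.\tag{7}$$
Put $\bar r=\varepsilon-V$. For SLS, convexity of $K$ gives $\langle\bar r,V-W\rangle\ge0$. With (5), this is (7) for $q=1$.

For the Bregman refit, optimality means $r+\bar r/\varrho\in F_{\bar\beta}$. Monotonicity against $\hat\beta$ again gives $\langle\bar r,V-W\rangle\ge0$. Monotonicity against $\beta^*$ gives $\langle G-\varepsilon/\theta+\bar r/\varrho,V\rangle\ge0$. With $q=1-\theta/\varrho$, these yield
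$$v^2\le\theta\langle G,V\rangle-q\langle\bar r,V\rangle\le\theta\langle G,V\rangle-q\langle\bar r,W\rangle,$$
which is (7).

Write $\psi=\psi(T)$ and note that $\psi\ge q\theta$. By (7), the inequality $2\langle a,V\rangle\le\|a\|^2+v^2$, and (6),
$$v^2\le\|\theta G+qW\|^2-2q\omega\le\psi D^2-2(\psi-q\theta)\langle G,W\rangle-2q\omega\le\psi H.\qquad\square$$

Taking expectations and using (4) proves (a) and (b).

For (c), fix $\beta$ with $F_\beta\neq\emptyset$ and let $e=\mu-X\beta$. Define all quantities with $\beta$ in place of $\beta^*$. The proof of (4) is unchanged. Now $r-u=G+e-\varepsilon/\theta$, so
$$\langle\varepsilon,V\rangle\le\theta\langle G+e,V\rangle,\qquad-\langle e,W\rangle\le\langle G,W\rangle-\omega/\theta.$$
Insert these in the SLS inequality $\langle\varepsilon+e-V,V-W\rangle\ge0$:
$$v^2\le\langle W+\theta G,V\rangle+(1+\theta)\langle e,V\rangle+\langle G,W\rangle-T\omega.$$
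Since $\theta<1$, it follows that
$$\begin{aligned}(1+\theta)(v^2-2\langle e,V\rangle)&\le2\langle W+\theta G,V\rangle-(1-\theta)v^2+2\langle G,W\rangle-2T\omega\\&\le\frac{w^2+\theta^2g^2+2\langle G,W\rangle}{1-\theta}-2T\omega\ \le\ \frac{D^2}{1-\theta}-2T\omega.\end{aligned}$$
As $\|X\bar\beta-\mu\|^2=\|e\|^2+v^2-2\langle e,V\rangle$, taking expectations proves (c). Optimality of the constants is proved in Section 5.4. $\square$

**Remark 6.** Let $W_m$ and $r_m=T\varepsilon-W_m$ be the first-stage error and residual for the data $mX\beta^*+T\varepsilon$. Since $F_{m\beta^*}=F$, (3) gives $\|W_m\|\le D$. Since $h$ is a seminorm, $X^\top r_m\in\partial h(0)$ and $\langle r_m-u,mX\beta^*+W_m\rangle\ge0$. Dividing by $m$ shows that every limit point $r_\infty$ satisfies $\langle r_\infty,X\beta^*\rangle\ge h(\beta^*)$, and so lies in $F$. Hence $\|W_m\|\to D$ as $m\to\infty$, and $\sup_m\mathbb E\|W_m\|^2=\mathcal D(T)$.

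## 4. Proof of Theorem 2

**A dual certificate.** Under (2), for each $\rho\in[-1,1]^S$ there is a vector $u_\rho$ with
$$X_S^\top u_\rho=\rho,\qquad\|X_{S^c}^\top u_\rho\|_\infty\le1/c_0,\qquad\|u_\rho\|\le\sqrt s/\phi.\tag{8}$$
Otherwise the compact convex sets $\{X^\top u:\|u\|\le\sqrt s/\phi\}$ and $\{\xi:\xi_S=\rho,\ \|\xi_{S^c}\|_\infty\le1/c_0\}$ would be disjoint. A separating vector $\Delta$ would then satisfy $\sqrt s\|X\Delta\|/\phi<\langle\rho,\Delta_S\rangle-\|\Delta_{S^c}\|_1/c_0$, contradicting (2).

**The noise.** We use two classical facts about $\gamma=N(0,\sigma^2I)$.

* Šidák's inequality [S]: the $\gamma$-measure of an intersection of symmetric slabs is at least the product of their measures.
* Talagrand's inequality [T]: the squared quadratic Wasserstein distance from $\nu$ to $\gamma$ is at most $2\sigma^2\mathrm{KL}(\nu\|\gamma)$. Taking $\nu=\gamma(\cdot\mid Q)$ gives $\mathbb E\,\mathrm{dist}^2(\varepsilon,Q)\le2\sigma^2\log(1/\gamma(Q))$.

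Combining Šidák's inequality with concentration is familiar from discrepancy theory [R]. Projecting out $X_S$ follows [DHL].

Let
$$B=\{u:X_S^\top u=0,\ \|X^\top u\|_\infty\le\tau\},\qquad N=\mathrm{dist}(\varepsilon,B).$$
Let $P$ project onto the span of $X_S$, and put $Q=\{u:\|X^\top(I-P)u\|_\infty\le\tau\}$. Since $(I-P)Q\subset B$,
$$N^2\le\|P\varepsilon\|^2+\mathrm{dist}^2(\varepsilon,Q).$$
The complement of each of the $p$ slabs defining $Q$ has measure at most $e^{-L}/\sqrt{\pi L}\le s/(4p)$. Hence $\gamma(Q)\ge e^{-s/3}$ and $\mathbb EN^2\le2\sigma^2s$.

Take $\rho=\operatorname{sign}\beta^*_S$. Since $\lambda/c_0+T\tau=\lambda$, we have $\lambda u_\rho+TB\subset F$. Using $T\sigma\sqrt2\le\lambda/\sqrt L$, we obtain
$$D_0\le\frac{\lambda\sqrt s}\phi,\qquad D\le\frac{\lambda\sqrt s}\phi+TN,\qquad\mathcal D(T)\le\lambda^2s\Big(\frac1\phi+\frac1{\sqrt L}\Big)^2.\tag{9}$$
Theorem 1 now gives (a).

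**Part (b).** The function $N$ is 1-Lipschitz in $\varepsilon$. By Gaussian concentration and (4), with probability at least $1-2e^{-x}$,
$$N\le\sigma(\sqrt{2s}+\sqrt{2x}),\qquad-\omega\le\sigma\sqrt{2x}\,\lambda\sqrt s/\phi.$$
On this event $D^2+2T\max(-\omega,0)\le\lambda^2M^2$. Lemma 5 gives the prediction bounds, and (6) gives $g,w\le\lambda M$.

Let $\bar\beta\in\mathcal R$ and $\Delta=\bar\beta-\beta^*$. By the subgradient inequality and (5),
$$\lambda(\|\Delta_{S^c}\|_1-\|\Delta_S\|_1)\le\lambda(\|\bar\beta\|_1-\|\beta^*\|_1)\le\langle r,V\rangle\le(\theta g+w)v.$$
Together with (2), this gives $(1-1/c_0)\|\Delta_{S^c}\|_1\le(2+\theta)Mv$. A second use of (2) bounds $\|\Delta_S\|_1$, which proves the $\ell_1$ bound.

For the $\ell_2$ bound we use Maurey's sampling argument, as in [O]. Let $Z$ be the average of $s$ independent vectors, each equal to $\|\Delta\|_1\operatorname{sign}(\Delta_j)e_j$ with probability $|\Delta_j|/\|\Delta\|_1$. Then $Z$ is $s$-sparse with mean $\Delta$. For $\phi=\kappa(c_0,s)$ this gives
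$$\phi^2\|\Delta\|^2\le\phi^2\,\mathbb E_Z\|Z\|^2\le\mathbb E_Z\|XZ\|^2\le v^2+\|\Delta\|_1^2/s.$$
The bound follows because $\phi\le1$, so that $M\ge\sqrt s$.

**Part (c).** Take $T=3$. Apply (8) with $c_0=3$ and $\rho=\frac23(\operatorname{sign}\beta^*_S-3X_S^\top\varepsilon/\lambda)$. Then $3\varepsilon+\frac32\lambda u_\rho\in F$, so $D\le\frac32\lambda\sqrt s/\kappa(3,s)$. Applying (8) with $c_0=1$ gives $D_0\le\lambda\sqrt s/\kappa(1,s)$. By Lemma 5 and (3),
$$v^2+w^2\le\tfrac43D^2+8D_0w-7w^2\le\tfrac43D^2+\tfrac{16}7D_0^2.\qquad\square$$

## 5. Proof of Theorem 3

By scaling, take $\sigma=1$. The upper bounds in (a) follow from Theorem 2, since $T\to A$ and $L\to\infty$.

Write "whp" for "with probability tending to one", and $\bar\Phi$ for the standard normal tail. From $\bar\Phi(t+z)\le e^{-tz}\bar\Phi(t)$ we get
$$\mathbb E(\varepsilon_j-t)_+^k\le k!\,\bar\Phi(t)/t^k\qquad(t>0,\ k=1,2).\tag{10}$$

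### 5.1 A one-factor design

Work in $\mathbb R^{p+1}$ with basis $e_0,\dots,e_p$. Partition $S=\{1,\dots,s\}$ into $S_1$ and $S_2$, whose sizes $s_i$ are zero or at least two. Choose loadings $a_j\in[0,\sqrt{1-\kappa^2}]$, equal to a constant $b$ on $S_1$ and to $0$ on $S_2$. Put $d_j=(1-a_j^2)^{1/2}$ and
$$X_j=a_je_0+Y_j.$$
For $j\notin S$ let $Y_j=d_je_j$. Choose $(Y_j)_{j\in S_i}$ in the span of $(e_j)_{j\in S_i}$ with Gram matrix
$$\kappa^2I+(d^2-\kappa^2)\,\frac{s_iI-\mathbf 1\mathbf 1^\top}{s_i-1},$$
where $d$ is the common value of $d_j$ on $S_i$. Then
$$\|X_j\|=1,\qquad X^\top X\succeq\kappa^2I,\qquad Y^\top Y\mathbf 1_{S_i}=\kappa^2\mathbf 1_{S_i}.$$
In particular, (2) holds with $c_0=\infty$ and $\phi=\kappa$.

Except in Section 5.4, take $\beta^*=p\,\mathbf 1_S$ and $s_1=\lfloor fs\rfloor$ for a fixed $f\in(0,1]$. By (3) and (8), $w\le\|\varepsilon\|+R$. Thus every $\bar\beta\in\mathcal R$ satisfies
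$$\kappa\|\bar\beta-\beta^*\|\le3\|\varepsilon\|+R=O_P(\sqrt p).$$
So whp all elements of $\mathcal R$, including $\hat\beta$, are positive on $S$. We work on this event, where $X_j^\top r=\lambda$ for $j\in S$.

Let $r_0=\langle r,e_0\rangle$ and $\zeta_i=\langle\varepsilon,Y\mathbf 1_{S_i}\rangle=O_P(\sqrt s)$. Summing the optimality conditions over $S_1$ gives
$$\lambda s_1=bs_1r_0+\zeta_1-\kappa^2\sum_{j\in S_1}(\hat\beta_j-\beta_j^*).$$
Substitute this into $r_0=\varepsilon_0-\sum_ja_j(\hat\beta_j-\beta^*_j)$:
$$r_0+\sum_{j\notin S}a_j\hat\beta_j=\varepsilon_0+\frac b{\kappa^2}\big(s_1(\lambda-br_0)-\zeta_1\big).$$
For $j\notin S$, optimality says that $d_j^2\hat\beta_j$ is the soft-thresholding of $d_j\varepsilon_j+a_jr_0$ at level $\lambda$. So the left side is increasing in $r_0$, while the right side is decreasing.

Given a real number $x$, put $t_j=(\lambda-a_jx)/d_j$. Suppose that
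$$x+\sum_{j\notin S}\frac{a_j}{d_j}(\varepsilon_j-t_j)_+<\varepsilon_0+\frac b{\kappa^2}\big(s_1(\lambda-bx)-\zeta_1\big).\tag{11}$$
Then $r_0>x$, and consequently
$$\hat\beta_j>0\quad\text{for every }j\notin S\text{ with }a_j>0\text{ and }\varepsilon_j\ge t_j.\tag{12}$$

### 5.2 A direction in $K$ aligned with the noise

Fix $\eta>0$ with $\eta(A-1)<1$. Give all $j\notin S$ the same loading $a$, and set
$$d=\sqrt{1-a^2},\qquad c=A\eta/d,\qquad b=ca.$$
Choose the constant $a>0$ so small that $a,b\le\sqrt{1-\kappa^2}$ and $c(A-d)<A$.

Define $t$ by $(p-s)\bar\Phi(t)=s\tau$, so that $t\sim\tau$. Take $x=(\lambda-dt)/a$, so that $t_j=t$. By (10), the left side of (11) is $O(\tau)+O_P(s)$. The right side is positive and of order $s\tau$, because
$$\lambda-bx=(A-c(A-d)+o(1))\tau.$$
Thus (11) holds whp. Hence whp the set $J=\{j\notin S:\varepsilon_j\ge t\}$ has at least $s\tau/2$ elements, and $\hat\beta$ is positive on $S\cup J$.

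Put
$$\Gamma=-\mathbf 1_{S_1}+\frac{cs_1}{|J|}\mathbf 1_J,\qquad U=\frac{X\Gamma}{\|X\Gamma\|}.$$
The $e_0$ component of $X\Gamma$ cancels. Therefore
$$\|X\Gamma\|^2=\kappa^2s_1+\frac{d^2c^2s_1^2}{|J|}=(1+o_P(1))\kappa^2s_1,\qquad\langle\varepsilon,X\Gamma\rangle\ge dcs_1t-\zeta_1.$$
Since $dct\sim\eta\lambda$, we conclude that
$$\langle\varepsilon,U\rangle\ge(\eta\sqrt f-o_P(1))R.\tag{13}$$

The SLS solution can be moved a small positive distance along $\Gamma$ without leaving $K$. Its optimality gives $\langle\varepsilon-V,U\rangle\le0$, so $v\ge\langle\varepsilon,U\rangle$. With $f=1$, the lower limit of the SLS ratio is at least $\eta^2$.

For $A\le1$, $\eta$ is arbitrary, so both ratios in (a) diverge. For $A>1$, we obtain the lower bound $(A-1)^{-2}$ for SLS.

### 5.3 The lower bound $\Psi(A)$

Let $A>1$ and $\vartheta=1/(A-1)$, and keep the design of Section 5.2. Use Section 3 with $T=\lambda/\tau$, so that $\theta\to\vartheta$. We have three estimates.

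* By (9), $D\le(1+o_P(1))R$.
* Applying (5) to $\beta^*+\Gamma\in K$ and using (13) gives $g\ge(\eta\sqrt f/\vartheta-o_P(1))R$.
* Since $\langle X\mathbf 1_{S_2},W\rangle=\zeta_2-\lambda s_2$ and $\|X\mathbf 1_{S_2}\|=\kappa\sqrt{s_2}$, we have $w^2\ge(1-f-o_P(1))R^2$.

By (6), $2\omega\le\theta(D^2-g^2-w^2)$. Hence
$$w^2-2\omega\ge\big(1-f-\vartheta f(1-\eta^2/\vartheta^2)-o_P(1)\big)R^2.$$

Fix $\nu>0$ with $\nu^2-2\nu\vartheta\sqrt f<1-f$. If $\eta$ is close enough to $\vartheta$, the last display and (13) give, whp,
$$\|\varepsilon-\nu RU\|^2\le\|\varepsilon-W\|^2.$$
The vector $\beta^*+\nu R\,\Gamma/\|X\Gamma\|$ lies in $K$, because $\nu R/\|X\Gamma\|=O(\tau)=o(p)$. It therefore lies in $\mathcal R$, and its squared error is $\nu^2R^2$.

We may let $\nu$ increase to $\vartheta\sqrt f+\sqrt{\vartheta^2f+1-f}$. Take $f=\vartheta^2/(1-\vartheta^2)$ if $\vartheta^2<1/2$, and $f=1$ otherwise. In both cases the limiting value is $\sqrt{\Psi(A)}$.

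### 5.4 The lower bound $1$ for SLS

Take all loadings zero and $S=S_2$. Fix $\eta\in(0,1)$ and let $\beta^*=(1-\eta)\lambda\kappa^{-2}\mathbf 1_S$. Then
$$\|X\beta^*\|=(1-\eta)R,\qquad X^\top X\beta^*=(1-\eta)\lambda\mathbf 1_S.$$
Both stages split into a problem on the coordinates $S$ and a problem on the remaining coordinates.

Apply the deterministic Lemma 5 to the first problem, with reference vector $0$, "noise" $y_S$ and $T=1/(1-\eta)$. There $TX\beta^*\in F_0$, so $D\le T\|\varepsilon_S\|$. Also $W^\circ=0$, so $\omega\ge0$ by (4). Thus
$$\|X_S\bar\beta_S^{\rm SLS}\|^2\le\psi(T)T^2\|\varepsilon_S\|^2=O_P(s)=o_P(R^2).$$
The SLS error is therefore at least $(1-\eta-o_P(1))R$. Letting $\eta\downarrow0$ completes (a).

For any fixed $T>1$ and $\lambda=T\tau$, all these designs have $\mathcal D(T)\le(1+o(1))R^2$ by (9). So the constants $\Psi(T)$ and $\psi(T)$ in Theorem 1 are optimal.

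### 5.5 Post-Lasso: the lower bound

We make the Lasso select two large groups of null variables with different loadings. A difference between their averages, which the sign constraint would forbid, then overfits.

Return to Section 5.1 with $f=1$. Fix $b>0$ with $b^2<\min(1-\kappa^2,1/2)$, and let $x=(\lambda-\tau/2)/b$. Put $b_1=b$, choose a constant $b_2\in(0,b)$, and set
$$t_{(i)}=\frac{\lambda-b_ix}{\sqrt{1-b_i^2}},\qquad\alpha_i=\lim\frac{t_{(i)}}\tau.$$
Then $\alpha_1=1/(2\sqrt{1-b^2})\in(0,1)$. Take $b_2$ close enough to $b$ that $\alpha_2\in(0,1)$ as well.

For a small constant $\eta>0$, choose disjoint sets $N_1,N_2\subset S^c$ with
$$|N_i|=\big\lceil\eta s\tau^2/\bar\Phi(t_{(i)})\big\rceil=s(p/s)^{\alpha_i^2+o(1)}=o(p).$$
Give $N_i$ the loading $b_i$, and all other $j\notin S$ the loading zero.

By (10), the sum in (11) has variance $O(s)$ and mean at most $C\eta s\tau$, with $C$ independent of $\eta$. The right side of (11) is $(b/(2\kappa^2)+o_P(1))s\tau$, and $x=O(\tau)$. So (11) holds whp when $\eta$ is small.

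By (12), whp the sets $J_i=\{j\in N_i:\varepsilon_j\ge t_{(i)}\}$ have at least $\eta s\tau^2/2$ elements each, and $\hat\beta$ is positive on them. In particular, the support-size bound of [BZ] is attained in order.

Define
$$Z=\frac1{b_2|J_2|}\sum_{j\in J_2}X_j-\frac1{b_1|J_1|}\sum_{j\in J_1}X_j.$$
Its $e_0$ component cancels, so $\|Z\|^2=O(1/(s\tau^2))$. The optimality conditions give $\langle Z,r\rangle=\lambda(1/b_2-1/b_1)$.

Let $\hat P$ project onto the span of the selected columns, which contains $Z$. For a constant $c'>0$, whp
$$\|\hat Pr\|\ge\langle Z,r\rangle/\|Z\|\ge c'\sqrt s\,\tau^2.$$
The post-Lasso error vector is $W+\hat Pr$, and $w=O_P(\sqrt s\,\tau)$ by Theorem 2. Its squared norm is therefore whp at least a constant times $s\tau^4=4sL^2$.

### 5.6 Post-Lasso: the upper bound

Let $P_I$ project onto the span of $X_I$. The Lasso support is contained in $\mathcal E$, so
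$$\|\hat Py-X\beta^*\|^2=\|(I-\hat P)X\beta^*\|^2+\|\hat P\varepsilon\|^2\le w^2+\|P_{\mathcal E}\varepsilon\|^2.$$
For every design, the degrees-of-freedom formula of [TT] states that $\mathbb E\operatorname{rank}X_{\mathcal E}=\mathbb E\omega$. Using it to bound the model size is the idea of [BZ]. By (6) and (9), $\mathbb E\omega\le\theta\mathcal D(T)/2=O(sL)$.

Since $\mathbb Ee^{\|P_I\varepsilon\|^2/4}\le2^{|I|/2}$, Jensen's inequality gives
$$\mathbb E\max_I\big(\tfrac14\|P_I\varepsilon\|^2-L|I|\big)\le\log\sum_I(\sqrt2e^{-L})^{|I|}\le s.$$
Choose $I$ to index a basis among the columns of $X_{\mathcal E}$. Then
$$\mathbb E\|P_{\mathcal E}\varepsilon\|^2\le4s+4L\,\mathbb E\omega=O(sL^2).$$
Finally, $\mathbb Ew^2=O(sL)$ by Theorem 2. $\square$

## 6. Proof of Theorem 4

A subscript $\ell$ denotes the Lasso at level $\ell$. The quantities $F$, $\mathcal D$, $D$, $D_0$ and $\omega$ refer to level $\lambda$. Assume $F\neq\emptyset$.

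Put $\xi_\ell=P_{\mathcal E_\ell}r_\ell$. If $z$ lies in the span of $X_{\mathcal E_\ell}$ and $\|r_\ell-z\|\le\|r_\ell\|$, then $\|z\|\le2\|\xi_\ell\|$. Hence
$$\sup_{\bar\beta\in\mathcal R'}\|X(\bar\beta-\beta^*)\|\le w_\Lambda+2\|\xi_\Lambda\|.\tag{14}$$

The function $\mathcal D$ is convex and, by Jensen's inequality, minimal at $0$. So it is nondecreasing on $[0,\infty)$. For $\ell\in[\lambda,2\lambda]$, (3) then gives
$$\mathbb Ew_\ell^2\le(\ell/\lambda)^2\mathcal D(\lambda/\ell)\le4\mathcal D(T),\qquad D_0^2\le\mathcal D(T).\tag{15}$$

The vector $r_\ell/\ell$ is the projection of $y/\ell$ onto the polyhedron $\{u:\|X^\top u\|_\infty\le1\}$; see [TT]. The points projecting into the relative interior of a given face form a convex set. Thus $[\lambda,2\lambda]$ splits into finitely many intervals on which $\mathcal E_\ell$ and its signs are constant.

On such an interval $\xi_\ell=\ell\xi$, where $\xi$ is the unique vector in the span of $X_{\mathcal E_\ell}$ for which $X_{\mathcal E_\ell}^\top\xi$ is the sign vector. There
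$$\|\hat\beta_\ell\|_1=\langle\xi,X\hat\beta_\ell\rangle=\langle\xi,y\rangle-\ell\|\xi\|^2.$$
Moreover, $\|\hat\beta_\ell\|_1=\langle r_\ell,y-r_\ell\rangle/\ell$ is continuous in $\ell$. Integrating its derivative gives
$$\frac1\lambda\int_\lambda^{2\lambda}\|\xi_\ell\|^2d\ell\le4\lambda\int_\lambda^{2\lambda}\frac{\|\xi_\ell\|^2}{\ell^2}d\ell=4\lambda\big(\|\hat\beta_\lambda\|_1-\|\hat\beta_{2\lambda}\|_1\big).$$
By the subgradient inequalities at $\hat\beta_\lambda$ and at $\beta^*$, and by (6),
$$\lambda(\|\hat\beta_\lambda\|_1-\|\beta^*\|_1)\le\omega\le\theta\langle G,W\rangle\le\theta D^2/4,\qquad
\lambda(\|\beta^*\|_1-\|\hat\beta_{2\lambda}\|_1)\le D_0w_{2\lambda}.$$
With (15), this yields $\mathbb E\|\xi_\Lambda\|^2\le(\theta+8)\mathcal D(T)$. Minkowski's inequality in (14) finishes the proof. $\square$

## References

* [B] P. C. Bellec, *The noise barrier and the large signal bias of the Lasso and other convex estimators*, arXiv:1804.01230.
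* [BBRS] E.-M. Brinkmann, M. Burger, J. Rasch, C. Sutour, *Bias-reduction in variational regularization*, arXiv:1606.05113.
* [BC] A. Belloni, V. Chernozhukov, *Least squares after model selection in high-dimensional sparse models*, Bernoulli 19 (2013).
* [BLT] P. C. Bellec, G. Lecué, A. B. Tsybakov, *Slope meets Lasso: improved oracle bounds and optimality*, Ann. Statist. 46 (2018).
* [BRT] P. Bickel, Y. Ritov, A. B. Tsybakov, *Simultaneous analysis of Lasso and Dantzig selector*, Ann. Statist. 37 (2009).
* [BZ] P. C. Bellec, C.-H. Zhang, *Second order Stein: SURE for SURE and other applications in high-dimensional inference*, arXiv:1811.04121.
* [CHS] E. Chzhen, M. Hebiri, J. Salmon, *On Lasso refitting strategies*, Bernoulli 25 (2019); arXiv:1707.05232.
* [DHL] A. Dalalyan, M. Hebiri, J. Lederer, *On the prediction performance of the Lasso*, Bernoulli 23 (2017).
* [L1] G. Liu, *Prediction suboptimality of the Lasso in sparse linear regression*, arXiv:2601.10100.
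* [L2] G. Liu, *Generalized ridge refitting for the Lasso and prediction improvement bounds*, arXiv:2609.10933.
* [Le] J. Lederer, *Trust, but verify: benefits and pitfalls of least-squares refitting in high dimensions*, arXiv:1306.0113.
* [O] R. I. Oliveira, *The lower tail of random quadratic forms with applications to ordinary least squares*, Probab. Theory Related Fields 166 (2016).
* [OH] S. Oymak, B. Hassibi, *Sharp MSE bounds for proximal denoising*, arXiv:1305.2714.
* [R] T. Rothvoss, *Constructive discrepancy minimization for convex sets*, SIAM J. Comput. 46 (2017).
* [S] Z. Šidák, *Rectangular confidence regions for the means of multivariate normal distributions*, J. Amer. Statist. Assoc. 62 (1967).
* [T] M. Talagrand, *Transportation cost for Gaussian and other product measures*, Geom. Funct. Anal. 6 (1996).
* [TT] R. J. Tibshirani, J. Taylor, *Degrees of freedom in lasso problems*, Ann. Statist. 40 (2012).
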